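\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\mul}[1]{\mathrm{mul}(#1)}
\newcommand{\Tmax}{T_{\mathrm{max}}}
\newcommand{\Hab}{H^1(a,b)}
\newcommand{\Lrmu}{L^2(\R;\mu)}
\newcommand{\qd}{{[1]}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title[Inverse uniqueness for left-definite operators]{A short proof of inverse uniqueness for singular left-definite Sturm--Liouville operators}
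\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Sturm--Liouville theory, left-definite problems, inverse spectral theory}
\subjclass[2020]{Primary 34A55, 34B24; Secondary 34B20, 30D15}

\begin{abstract}
We give a short proof of Eckhardt's theorem that the spectral measure determines a singular left-definite Sturm--Liouville relation up to a Liouville transform. The proof uses neither de Branges spaces nor their ordering theorem. We compute the inner product of two transformed point evaluations, one from each problem, and read off the Liouville transform from the result.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the inverse spectral problem for the equation
\begin{align*}
 -(p\,y')' + q\,y = z\,r\,y
\end{align*}
on an interval $(a,b)$ in the left-definite case, where $p$ and $q$ are non-negative and the weight $r$ may take both signs. Bennewitz \cite{ben3} and Bennewitz, Brown and Weikard \cite{bebrwe} used Paley--Wiener theorems to show that, if the left endpoint is regular, the spectral measure determines the equation up to a Liouville transform. For weights whose support has gaps see also Bledsoe and Weikard \cite{blwe}. Eckhardt \cite[Theorem~7.2]{eck} proved the general theorem, in which the left endpoint may be singular and the weight is a real measure. His proof attaches a de Branges space to each point of the interval and embeds these spaces in $\Lrmu$, where $\mu$ is the spectral measure. It then shows that they form a strictly increasing, continuous and exhausting family, applies de Branges' ordering theorem \cite[Theorem~35]{dB}, and matches the two families by a case analysis. The later solution of the inverse problem for indefinite strings \cite{ecko} relies on de Branges' theory as well.

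Here we prove Eckhardt's theorem in full without these steps. To a point $c$ we attach a single function $e_c\in\Lrmu$, the normalized transform of the evaluation at $c$. Within one problem, the form of the reproducing kernel gives
\begin{align}\label{eqnMin}
 \spr{e_c}{e_d}_\mu = \min\bigl(\|e_c\|_\mu^2,\|e_d\|_\mu^2\bigr).
\end{align}
We show that \eqref{eqnMin} remains true when $e_c$ and $e_d$ come from two different problems with the same spectral measure. In particular, two such functions are equal as soon as their norms are, and this yields the Liouville transform explicitly.

The idea behind this step is de Branges'. In the proof of his ordering theorem he constructs two entire functions which cannot be large at the same point and concludes that one of them vanishes; see \cite{dB} or the exposition in \cite{rom}. The Paley--Wiener approach of \cite{bebrwe} is a close relative, and entire functions built from solutions of two different equations also appear in Bennewitz's proof of the Borg--Marchenko theorem \cite{benBM}. What we add is the observation that it suffices to apply the construction to the two functions $e_c$ and $e_d$ and to evaluate the outcome at $z=0$. The required lemma on pairs of entire functions is proved below. Beyond the direct theory that defines the objects in the theorem, the proof quotes only three textbook facts from complex analysis.

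The interest in measure weights comes from the Camassa--Holm equation, whose isospectral problem is $-y''+\frac14 y=z\,\omega\,y$ with a signed measure $\omega$; see \cite{bss}, \cite{ecteCH}. The uniqueness result from \cite{eck} designed for this application also follows from our proof, under fewer assumptions.

Section~\ref{secSet} fixes the setting, and Section~\ref{secPoint} derives the properties of the functions $e_c$. Two problems are compared in Section~\ref{secComp}, and the theorem is stated and proved in Section~\ref{secUniq}. The appendix contains the facts about entire functions.

We write $z^\ast$ for the complex conjugate and $\C^+$ for the open upper half-plane. An entire function $h$ is real if $h(z^\ast)=h(z)^\ast$, and it is of exponential type zero if $\ln^+|h(z)|=o(|z|)$ as $|z|\to\infty$. A meromorphic function in $\C^+$ is of bounded type if it is a quotient of two bounded analytic functions. Such functions form a field, which contains every analytic function with values in a half-plane.

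\section{Left-definite Sturm--Liouville relations}\label{secSet}

We recall the objects that occur in the theorem. For their construction see \cite{benbro}, \cite{bebrwe}, \cite{ecteSL} and, in the present generality, \cite[Sections~2--5]{eck}. From the remaining sections of \cite{eck} we take only definitions.

Let $\varrho$, $\varsigma$ and $\chi$ be locally finite Borel measures on $(a,b)$. Here $\varrho$ is real, $\chi$ is positive and non-zero, and $\varsigma$ is positive with full support and without point masses. (The theorem in \cite{eck} assumes that $\varsigma$ is absolutely continuous, which is a special case.) The equation $\tau f=g$ means that $f$ is locally absolutely continuous with respect to $\varsigma$ and that $f^\qd=df/d\varsigma$ has a left-continuous version with
\begin{align*}
 df^\qd = f\,d\chi - g\,d\varrho .
\end{align*}
The Hilbert space $\Hab$ consists of those locally $\varsigma$-absolutely continuous, and hence continuous, functions whose norm with respect to
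\begin{align*}
 \spr{f}{g} = \int_a^b f g^\ast d\chi + \int_a^b f^\qd g^{\qd\ast} d\varsigma
\end{align*}
is finite. The maximal relation $\Tmax$ is the set of pairs $f=(f,f_\tau)$ in $\Hab^2$ with $\tau f=f_\tau$. We identify a solution $u$ of $(\tau-z)u=0$ with the pair $(u,zu)$ and put $V(f,g)=f_\tau g^\qd-f^\qd g_\tau$.

Let $S$ be a self-adjoint restriction of $\Tmax$ with separated boundary conditions. If $a$ is in the limit-circle case, the condition there is $V(f,v_a^\ast)(a)=0$ for a fixed $v_a\in\Tmax$. This value is a limit, which exists for all $f\in\Tmax$. In the limit-point case there is no condition, and the same applies to $b$. A pair lies in $S$ near $a$ if it lies in $\Tmax$ near $a$ and satisfies the boundary condition at $a$, if there is one. We will use the following standard facts. An endpoint is called regular if all three measures are finite near it.
\begin{enumerate}
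\item[(S1)] If $f$ and $g$ lie in $S$ near $a$, then $V(f,g^\ast)(x)\to0$ as $x\to a$.
\item[(S2)] If $\varrho$ has no mass near $a$, then there is a boundary condition at $a$ if and only if $a$ is regular. At a regular endpoint $a$ the condition reads
\begin{align*}
 f_\tau(a)\cos\vartheta_a - f^\qd(a)\sin\vartheta_a=0
\end{align*}
for some real $\vartheta_a$. It is called a Neumann condition if $\cos\vartheta_a=0$. The same holds at $b$.
\item[(S3)] There are real solutions $w_a$, $w_b$ of $\tau u=0$, lying in $S$ near $a$ and near $b$ respectively, such that $w_bw_a^\qd-w_b^\qd w_a=1$ and
\begin{align*}
 f(c)=\spr{f}{\delta_c},\qquad \delta_c(x)=w_a(\min(x,c))\,w_b(\max(x,c)),
\end{align*}
for all $f\in\Hab$. Here $c$ is a point of $(a,b)$ or a regular endpoint.
\end{enumerate}

As in \cite{eck}, we make two assumptions. First, zero is not an eigenvalue of $S$. Second, there are non-trivial solutions $\phi_z$ of $(\tau-z)u=0$, $z\in\C$, which lie in $S$ near $a$, such that $\phi_z(c)$ and $\phi_z^\qd(c)$ are real entire in $z$ for each $c\in(a,b)$. By the first assumption, $w_b$ does not lie in $S$ near $a$. Hence $\phi_0$ is a multiple of $w_a$, and we normalize $w_a=\phi_0$. For the same reason $\sin\vartheta_a\neq0$ if $a$ is regular, so that in this case $\phi_z(a)\neq0$ for all $z\in\C$.

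Let $\D=\mul{S}^\bot$ be the closure of the domain of $S$. The spectral measure is the locally finite measure $\mu$ on $\R$, with $\mu(\{0\})=0$, which is characterized as follows. There is a partial isometry $\F$ from $\Hab$ onto $\Lrmu$ with initial space $\D$ such that $\F\delta_c(\lambda)=\phi_\lambda(c)$ for $c\in(a,b)$ and
\begin{align}\label{eqnDiag}
 (f,h)\in S \quad\Longleftrightarrow\quad f\in\D \ \text{ and }\ \F h(\lambda)=\lambda\,\F f(\lambda) \ \ \mu\text{-a.e.}
\end{align}

Let $J$ consist of $(a,b)$ and of each regular endpoint which carries a non-Neumann condition and near which $\varrho$ has no mass. Let $\Sigma_0$ be the union of $\supp(\varrho)$ and these added endpoints. The set $\Sigma$ is obtained from $\Sigma_0$ by deleting its least element if there is one and it is not isolated, and likewise its greatest element. Thus $\Sigma_0$ is the closure of $\Sigma$ in $J$. Near an added endpoint $c$, every $\phi_z$ solves $\tau u=0$, so $\phi_z(c)$ and $\phi_z^\qd(c)$ are again real entire. The formula $\F\delta_c(\lambda)=\phi_\lambda(c)$ extends to such $c$ by continuity. Finally, put
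\begin{align*}
 E(z,c)=z\phi_z(c)+\I\phi_z^\qd(c),\quad z\in\C,~c\in J.
\end{align*}

\section{Transforms of point evaluations}\label{secPoint}

Since $w_a(c)w_b(c)=\|\delta_c\|^2>0$, we may define
\begin{align*}
 e_c(z)=\frac{\phi_z(c)}{\phi_0(c)},\qquad t(c)=\frac{w_b(c)}{w_a(c)}>0,\qquad c\in J.
\end{align*}
Each $e_c$ is a real entire function in $\Lrmu$ with $e_c(0)=1$. The function $t$ is continuous and strictly decreasing because $dt/d\varsigma=-w_a^{-2}$. It is the usual variable in which the equation becomes that of a string.

\begin{lemma}\label{lemGram}
The functions $\delta_c$, $c\in\Sigma$, span a dense subspace of $\D$. The functions $e_c$, $c\in\Sigma$, span a dense subspace of $\Lrmu$, and
\begin{align*}
 \spr{e_c}{e_d}_\mu=\min(t(c),t(d)),\quad c,\,d\in\Sigma.
\end{align*}
\end{lemma}

\begin{proof}
A pair $(0,h)$ with $h\in\Hab$ belongs to $\Tmax$ if and only if $h$ vanishes on $\supp(\varrho)$. For such a pair, a boundary condition at $a$ requires the limit of $h\,v_a^{\qd\ast}$ at $a$ to be zero. This is automatic if $\supp(\varrho)$ accumulates at $a$. Otherwise, by (S2), it is a restriction only when $a\in J$, and then it says that $h(a)=0$. The same applies at $b$. Hence $\mul{S}$ consists of the functions that vanish on $\Sigma_0$, or equivalently on $\Sigma$. This proves the first claim. The others follow by applying $\F$, since $\spr{\delta_c}{\delta_d}=w_a(c)w_b(d)$ for $c\leq d$.
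\end{proof}

For real $F$, $G\in\Lrmu$ we set
\begin{align*}
 m_{F,G}(z)=\int_\R \frac{\lambda}{\lambda-z}F(\lambda)G(\lambda)\,d\mu(\lambda),\quad z\in\C\setminus\R.
\end{align*}
The bound $|\lambda/(\lambda-z)|\leq|z|/|\im\,z|$ and dominated convergence give
\begin{gather}
 |m_{F,G}(z)|\leq\|F\|_\mu\|G\|_\mu\frac{|z|}{|\im\,z|},\label{eqnBound}\\
 \lim_{y\to\pm\infty}m_{F,G}(\I y)=0,\qquad \lim_{y\to0}m_{F,G}(\I y)=\spr{F}{G}_\mu.\label{eqnLim}
\end{gather}
Moreover, we have
\begin{align*}
 \im\bigl(z\,m_{F,F}(z)\bigr)=\im\,z\int_\R\frac{\lambda^2F(\lambda)^2}{|\lambda-z|^2}\,d\mu(\lambda).
\end{align*}
So $m_{F,F}$ has no zeros unless $F=0$, and by polarization every $m_{F,G}$ is of bounded type in $\C^+$. The next lemma expresses the product form of the Green function.

\begin{lemma}\label{lemGreen}
Let $c\in\Sigma$. The functions $e_x$ with $x\in J$, $x\leq c$, have no common zero in $\C$, and each of them satisfies
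\begin{align}\label{eqnGreen}
 e_c(z)\,m_{e_x,e_c}(z)=e_x(z)\,m_{e_c,e_c}(z),\quad z\in\C\setminus\R.
\end{align}
In particular, $e_c$ has no non-real zeros.
\end{lemma}

\begin{proof}
If $c=a$, then \eqref{eqnGreen} is trivial and $e_a$ has no zeros. Let $c>a$. There is no common zero because a non-trivial solution cannot vanish on an interval. Fix a non-real $z$ and put $u=\delta_c+z(S-z)^{-1}\delta_c\in\D$. Then $(u-\delta_c,zu)\in S$, and on $(a,c)$ the function $\delta_c$ is a multiple of $w_a$. Hence $u$ solves $(\tau-z)u=0$ on $(a,c)$ and lies in $S$ near $a$. The Wronskian $z^{-1}V(u,\phi_z)$ is constant on $(a,c)$, and it vanishes by (S1) with $g=\phi_{z^\ast}$. Thus $u=\gamma\phi_z$ on $(a,c)$ for some $\gamma\in\C$.

On the other hand, \eqref{eqnDiag} gives $\F u(\lambda)=\lambda(\lambda-z)^{-1}\phi_\lambda(c)$. Therefore
\begin{align*}
 \gamma\phi_z(x)=\spr{u}{\delta_x}=\spr{\F u}{\F\delta_x}_\mu=\phi_0(x)\phi_0(c)\,m_{e_x,e_c}(z),\quad x\in J,~x\leq c.
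\end{align*}
Comparing this with the case $x=c$ yields \eqref{eqnGreen}. Since $m_{e_c,e_c}$ has no zeros, a non-real zero of $e_c$ would be a common zero of all these $e_x$.
\end{proof}

\begin{lemma}\label{lemType}
For all $c$, $d\in\Sigma$, the function $E(\,\cdot\,,d)/e_c$ is of bounded type in $\C^+$.
\end{lemma}

\begin{proof}
The quotient $e_d/e_c$ is of bounded type by \eqref{eqnGreen}, so we may assume that $c=d$. For $z\in\C^+$, the differential equation and (S1) give
\begin{align*}
 \im\bigl(z\phi_z(d)\phi_z^\qd(d)^\ast\bigr)=\im\,z\left(\int_a^d|\phi_z|^2d\chi+\int_a^d|\phi_z^\qd|^2d\varsigma\right)\geq0.
\end{align*}
Hence $E(z,d)/(z\phi_z(d))$ has real part at least one, and so it is of bounded type.
\end{proof}

We also record that the set $t(\Sigma)$ can be recovered from its closure.

\begin{lemma}\label{lemClosure}
Let $K$ be the closure of $t(\Sigma)$ in $[0,\infty]$. A point of $K$ belongs to $t(\Sigma)$ if and only if it is isolated in $K$ or lies strictly between $\min K$ and $\max K$.
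\end{lemma}

\begin{proof}
Since $t$ is a decreasing homeomorphism of $J$ onto an interval, we have $K\cap t(J)=t(\Sigma_0)$. A point of $K$ strictly between $\min K$ and $\max K$ is therefore the image of a non-extreme element of $\Sigma_0$, and such elements belong to $\Sigma$. Isolated points of $K$ clearly lie in $t(\Sigma)$. Conversely, if $\min K$ or $\max K$ lies in $t(\Sigma)$, then it is the image of an extreme element of $\Sigma_0$ that was not deleted, and hence it is isolated.
\end{proof}

\section{Comparison of two relations}\label{secComp}

From now on, $S_1$ and $S_2$ are two relations as in Section~\ref{secSet}, and we mark the objects attached to them by a subscript. The growth condition of the theorem is that
\begin{align}\label{eqnBT}
 \frac{E_1(\,\cdot\,,x_1)}{E_2(\,\cdot\,,x_2)} \ \text{ is of bounded type in $\C^+$ for some $x_1\in\Sigma_1$, $x_2\in\Sigma_2$.}
\end{align}

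\begin{proposition}\label{propMin}
Assume \eqref{eqnBT} and $\mu_1=\mu_2=\mu$. Then
\begin{align*}
 \spr{e_{1,c_1}}{e_{2,c_2}}_\mu=\min(t_1(c_1),t_2(c_2)),\quad c_1\in\Sigma_1,~c_2\in\Sigma_2.
\end{align*}
If $t_1(c_1)=t_2(c_2)$, then the entire functions $e_{1,c_1}$ and $e_{2,c_2}$ are equal.
\end{proposition}

\begin{proof}
Write $A_j=e_{j,c_j}$ and $m_{jk}=m_{A_j,A_k}$. On $\C\setminus\R$ define
\begin{align*}
 h_1=m_{12}-\frac{A_2}{A_1}\,m_{11},\qquad h_2=m_{12}-\frac{A_1}{A_2}\,m_{22}.
\end{align*}
We will show that one of these functions vanishes identically.

\emph{Step 1: $h_1$ and $h_2$ are real entire.} Let $F=e_{1,x}$ with $x\in J_1$, $x\leq c_1$. By \eqref{eqnGreen} we have $Fh_1=Fm_{12}-A_2\,m_{F,A_1}$, that is,
\begin{align*}
 F(z)h_1(z)=\int_\R \lambda A_1(\lambda)\,\frac{A_2(\lambda)F(z)-F(\lambda)A_2(z)}{\lambda-z}\,d\mu(\lambda).
\end{align*}
The right-hand side is analytic in every disc $|z|<R$. For the part $|\lambda|\leq2R$ of the integral this holds because the quotient is entire in $(\lambda,z)$. For the rest it holds because $A_1A_2$ and $A_1F$ are integrable. As the functions $F$ have no common zero, $h_1$ extends to an entire function, which is clearly real. The same goes for $h_2$.

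\emph{Step 2: Growth.} By \eqref{eqnBT} and Lemma~\ref{lemType}, the quotient $A_2/A_1$ is of bounded type in $\C^+$, and hence so are $h_1$ and $h_2$. This quotient has no zeros or poles in $\C^+$. By fact (A1) in the appendix, the limit
\begin{align*}
 \sigma=\lim_{y\to\infty}\frac1y\ln\left|\frac{A_2(\I y)}{A_1(\I y)}\right|
\end{align*}
exists, and by symmetry we may assume that $\sigma\leq0$. Then \eqref{eqnLim} and (A2) show that $h_1$ is of exponential type zero. If $\sigma<0$, then also $h_1(\I y)\to0$ as $y\to\pm\infty$, so that $h_1=0$ by (A3). There remains the case $\sigma=0$, in which $h_2$ is of exponential type zero too.

\emph{Step 3: If $h_1$ and $h_2$ are of exponential type zero, one of them vanishes.} By definition,
\begin{align}\label{eqnProd}
 (m_{12}-h_1)(m_{12}-h_2)=m_{11}m_{22}.
\end{align}
So at each non-real point one of the two factors on the left has modulus at most $|m_{11}m_{22}|^{1/2}$. With \eqref{eqnBound} this gives
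\begin{align*}
 \min(|h_1(z)|,|h_2(z)|)\leq2\|A_1\|_\mu\|A_2\|_\mu\frac{|z|}{|\im\,z|}.
\end{align*}
Hence the minimum of the moduli of the entire functions $(h_j(z)-h_j(0))/z$ is bounded for $|\im\,z|\geq1$. By Lemma~\ref{lemTwo} one of them is constant, so that $h_2$, say, is a polynomial. If $h_2\neq0$, then \eqref{eqnLim} and \eqref{eqnProd} force $h_1(\I y)\to0$ as $y\to\pm\infty$, and $h_1=0$ by (A3).

\emph{Step 4: Evaluation at zero.} By \eqref{eqnLim} we have $h_j(0)=\spr{A_1}{A_2}_\mu-\|A_j\|_\mu^2$. Thus $\spr{A_1}{A_2}_\mu$ is one of the two positive numbers $\|A_j\|_\mu^2=t_j(c_j)$. By the Cauchy--Schwarz inequality it is the smaller one. If the two numbers are equal, then $\|A_1-A_2\|_\mu=0$, and all $m_{jk}$ are the same zero-free function. Either of the equations $h_1=0$ and $h_2=0$ then says that $A_1(z)=A_2(z)$ for all $z$.
\end{proof}

\section{Inverse uniqueness results}\label{secUniq}

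Following \cite{eck}, we call a unitary operator $\mathcal{L}\colon\D_2\to\D_1$ a Liouville transform if
\begin{align*}
 \mathcal{L}f(x)=\kappa(x)f(\eta(x)),\quad x\in\Sigma_1,~f\in\D_2,
\end{align*}
for an increasing continuous bijection $\eta\colon\Sigma_1\to\Sigma_2$ and a real function $\kappa$ without zeros. It is said to map $S_1$ onto $S_2$ if $S_2=\mathcal{L}^\ast S_1\mathcal{L}$. Here the adjoint is taken in the sense of linear relations between the two full Sobolev spaces.

\begin{theorem}\label{thmMain}
If \eqref{eqnBT} holds and $\mu_1=\mu_2$, then some Liouville transform maps $S_1$ onto $S_2$. One may take
\begin{align}\label{eqnEta}
 \eta=t_2^{-1}\circ t_1,\qquad \kappa=\frac{\phi_{1,0}}{\phi_{2,0}\circ\eta},
\end{align}
and then $\phi_{1,z}(x)=\kappa(x)\phi_{2,z}(\eta(x))$ for all $x\in\Sigma_1$ and $z\in\C$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemGram} and Proposition~\ref{propMin}, the assignment
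\begin{align*}
 e_{j,c}\mapsto\ind_{(0,t_j(c))},\quad c\in\Sigma_j,~j=1,2,
\end{align*}
preserves all inner products, and so it extends to an isometry of $\Lrmu$ into $L^2(0,\infty)$. For each $j$, the range is the closed span of the functions $\ind_{(0,s)}$ with $s\in t_j(\Sigma_j)$. Suppose that some $s\in t_1(\Sigma_1)$ had positive distance from $t_2(\Sigma_2)$. For small $\eps>0$, the function $\ind_{(s-\eps,s)}-\ind_{(s,s+\eps)}$ would then be orthogonal to the second span but not to $\ind_{(0,s)}$, which is impossible. By symmetry, $t_1(\Sigma_1)$ and $t_2(\Sigma_2)$ have the same closure. By Lemma~\ref{lemClosure} they are equal.

Thus \eqref{eqnEta} defines an increasing continuous bijection $\eta\colon\Sigma_1\to\Sigma_2$ and a real function $\kappa$ without zeros. Proposition~\ref{propMin} gives $e_{1,x}=e_{2,\eta(x)}$, which is the asserted relation between the solutions. In particular, $\F_1\delta_{1,x}=\kappa(x)\F_2\delta_{2,\eta(x)}$. The operator $\mathcal{L}=\F_1^\ast\F_2|_{\D_2}$ is unitary from $\D_2$ onto $\D_1$, and
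\begin{align*}
 \mathcal{L}f(x)=\spr{\F_2f}{\F_1\delta_{1,x}}_\mu=\kappa(x)\spr{\F_2f}{\F_2\delta_{2,\eta(x)}}_\mu=\kappa(x)f(\eta(x))
\end{align*}
for $f\in\D_2$ and $x\in\Sigma_1$. Its adjoint relation consists of the pairs $(g,h)$ with $\F_1g=\F_2h$. Since $\F_1$ is onto, \eqref{eqnDiag} for $S_1$ shows that $(f,h)\in\mathcal{L}^\ast S_1\mathcal{L}$ if and only if $f\in\D_2$ and $\F_2h(\lambda)=\lambda\,\F_2f(\lambda)$ almost everywhere. By \eqref{eqnDiag} for $S_2$, this means that $(f,h)\in S_2$.
\end{proof}

The application to the Camassa--Holm equation uses a different growth condition, which requires a change in only one step.

\begin{remark}\label{remZero}
Theorem~\ref{thmMain} also holds if \eqref{eqnBT} is replaced by the assumption that $E_j(\,\cdot\,,x_j)$ is of exponential type zero for some $x_j\in(a_j,b_j)$, $j=1,2$. Indeed, $\phi_{j,z}(x_j)$ and $\phi_{j,z}^\qd(x_j)$ are then of exponential type zero. So is every $e_{j,c}$, because solutions with fixed initial data at $x_j$ have order at most $1/2$ in $z$ \cite[Section~3]{ecteSL}. Condition \eqref{eqnBT} was used only in Step~2 above, which we replace as follows. By \eqref{eqnBound}, there is a constant $C\geq1$ with
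\begin{align*}
 \ln^+|h_1(z)|\leq\ln^+|A_2(z)|+\ln^+\frac{1}{|A_1(z)|}+\ln\frac{C|z|}{|\im\,z|}.
\end{align*}
Take area means over the disc $|z|<r$. The mean of the last term does not depend on $r$. The mean of the middle term is at most that of $\ln^+|A_1|$, since $\ln|A_1|$ is subharmonic and vanishes at zero. So the mean of $\ln^+|h_1|$ is $o(r)$, and subharmonicity gives $\ln^+|h_1(z)|=o(|z|)$. The same argument applies to $h_2$.
\end{remark}

We can now recover the last theorem of \cite{eck}. Its additional hypotheses, that both endpoints are in the limit-point case and that $\|\delta_c\|$ is independent of $c$, are not needed.

\begin{corollary}
Let $S_1$ and $S_2$ have the same interval and the same coefficients $\varsigma$ and $\chi$, and let $\phi_{1,0}=\phi_{2,0}$. Assume \eqref{eqnBT} or the condition in Remark~\ref{remZero}. If $\mu_1=\mu_2$, then $S_1=S_2$ and $\varrho_1=\varrho_2$.
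\end{corollary}

\begin{proof}
The function $t(c)=\|\delta_c\|^2/\phi_0(c)^2$ is the same for both relations. Hence $\Sigma_1=\Sigma_2$, $\eta$ is the identity and $\kappa=1$. By Lemma~\ref{lemGram} we get $\D_1=\D_2$ and $\F_1=\F_2$, so that $S_1=S_2$. For $(f,h)\in S_1$ and compactly supported $g\in\Hab$, integration by parts gives
\begin{align*}
 \int_a^b h g^\ast d\varrho_1=\spr{f}{g}=\int_a^b h g^\ast d\varrho_2.
\end{align*}
The range of $S_1$ is dense because zero is not an eigenvalue. Convergence in $\Hab$ is locally uniform, so the two outer integrals agree for every $h\in\Hab$. Taking $h=1$ on the support of $g$ and letting $g$ vary yields $\varrho_1=\varrho_2$.
\end{proof}

\appendix
\section{Entire functions}

We used the following classical facts.
\begin{enumerate}
\item[(A1)] If $Q$ is analytic, zero-free and of bounded type in $\C^+$, then $y^{-1}\ln|Q(\I y)|$ has a finite limit as $y\to\infty$. This follows from the Poisson representation of $\ln|Q|$, which is a difference of positive harmonic functions \cite{roro}.
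\item[(A2)] (Krein) A real entire function $h$ which is of bounded type in $\C^+$ and satisfies $\limsup_{y\to\infty}y^{-1}\ln|h(\I y)|\leq0$ is of exponential type zero \cite[Theorems~6.17 and~6.18]{roro}, \cite[Lecture~16]{lev}.
\item[(A3)] (Phragm\'en--Lindel\"of) An entire function $h$ of exponential type zero with $h(\I y)\to0$ as $y\to\pm\infty$ vanishes identically \cite[Lecture~6]{lev}.
\end{enumerate}

The remaining ingredient is a variant of a lemma of de Branges \cite[Lemma~8]{dB}. Its proof is Carleman's method \cite{car}, which we arrange as in the planar case of the Alt--Caffarelli--Friedman monotonicity formula \cite{acf}.

\begin{lemma}\label{lemTwo}
Let $F_1$ and $F_2$ be entire functions of exponential type zero. If $\min(|F_1|,|F_2|)$ is bounded on the set $|\im\,z|\geq1$, then $F_1$ or $F_2$ is constant.
\end{lemma}

\begin{proof}
We may take the bound to be one. Suppose that neither function is constant, and put
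\begin{align*}
 u_j=\ln^+|F_j|,\qquad D_j(r)=\int_{|z|<r}|\nabla u_j|^2\,dx\,dy.
\end{align*}
By Liouville's theorem, $D_j(r)>0$ for large $r$. The vector field $u_j\nabla u_j$ equals $u_j\nabla\ln|F_j|$ away from the zeros of $F_j$ and vanishes near them. It is therefore locally Lipschitz, and its divergence is $|\nabla u_j|^2$ almost everywhere. With $s$ denoting arc length, the divergence theorem gives
\begin{align}\label{eqnD}
 D_j(r)=\int_{|z|=r}u_j\,\partial_ru_j\,ds=\frac r2\,\frac{d}{dr}\int_0^{2\pi}u_j(r\E^{\I\theta})^2d\theta.
\end{align}
Divide by $r$ and integrate over $[R,2R]$. Since $D_j$ is non-decreasing and $u_j(z)=o(|z|)$, we obtain $D_j(R)=o(R^2)$.

For a lower bound, let $\ell_j(r)$ be the length of the part of the circle $|z|=r$ on which $u_j>0$. It is positive for large $r$ by the maximum principle. If $u_j$ has a zero on this circle, then Wirtinger's inequality on each arc of positivity gives $\|u_j\|\leq\pi^{-1}\ell_j\|\partial_su_j\|$, where the norms are those of $L^2$ on the circle. For almost all such $r$, \eqref{eqnD} then yields
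\begin{align}\label{eqnWirt}
 D_j(r)\leq\frac{\ell_j}{\pi}\,\|\partial_su_j\|\,\|\partial_ru_j\|\leq\frac{\ell_j}{2\pi}\,D_j'(r).
\end{align}
Both $u_1$ and $u_2$ can be positive at the same point only in the strip $|\im\,z|<1$. This strip meets the circle in a set of length $4r\arcsin(1/r)\leq2\pi$, so that $\ell_1+\ell_2\leq2\pi(r+1)$. If both functions have a zero on the circle, it follows that
\begin{align*}
 \frac{D_1'(r)}{D_1(r)}+\frac{D_2'(r)}{D_2(r)}\geq\frac{2\pi}{\ell_1}+\frac{2\pi}{\ell_2}\geq\frac{8\pi}{\ell_1+\ell_2}\geq\frac{4}{r+1}.
\end{align*}
If $u_1$, say, has none, then $\ell_2\leq2\pi$. Hence $u_2$ has a zero, \eqref{eqnWirt} gives $D_2'/D_2\geq1$, and the same lower bound holds once $r\geq3$. As $D_1$ and $D_2$ are locally absolutely continuous, $(r+1)^{-4}D_1(r)D_2(r)$ is eventually positive and non-decreasing. This contradicts $D_1(r)D_2(r)=o(r^4)$.
\end{proof}

\end{document}
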